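\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\SSp}{\mathbb S}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathcal M}
\newcommand{\dee}{\mathrm d}
\newcommand{\om}{\overline m}
\newcommand{\um}{\underline m}
\newcommand{\og}{\overline g}
\newcommand{\ug}{\underline g}
\newcommand{\ot}{\overline\theta}
\newcommand{\ut}{\underline\theta}

\title{A Short Proof of Monotone Comparative Statics\\ for Berk--Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the main comparative statics theorem of Ghosh (2025) for misspecified Markov decision processes. One averaging argument and the intermediate value theorem yield a formula for the least and greatest equilibrium best-fit models, and the comparative statics are read off from it. No fixed point theorem for correspondences is used. The theorem as printed needs correction: two hypotheses must be made explicit, and its clause on negative belief shocks is false. We give a counterexample for each point and prove the corrected theorem.

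\medskip
\noindent\textit{Journal of Economic Literature} Classification Numbers: C61, C62, D83
\end{abstract}

\begin{quote}
\small\textit{Fixed point theorems are ubiquitous in economic research.}

\hfill Kono and Voorneveld (2023)
\end{quote}

\section{Introduction}

A Bayesian whose models are all wrong comes to believe the one that fits her data best (Berk, 1966). If she also controls the process she observes, her data depend on her actions, and her actions depend on her belief. Esponda and Pouzo (2021) describe the steady states of this loop in a Markov decision process and call them Berk--Nash equilibria.

The main result of Ghosh (2025), his Theorem 2, concerns the response of these steady states to a \emph{positive shock}, a change in the primitives that raises optimal actions at every belief. Under monotonicity and identification assumptions, it asserts that such a shock raises the least and greatest equilibrium best-fit models. It further asserts that the shock
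\begin{enumerate}[(a),itemsep=0pt]
\item raises the least and greatest equilibria if higher beliefs raise optimal actions, and
\item lowers the least and greatest equilibria if higher beliefs lower optimal actions.
\end{enumerate}
Ghosh's proof, the only one we know, passes through three correspondences: a transition correspondence on distributions, its fixed point correspondence, and the induced correspondence on beliefs. It invokes the fixed point theorem of Smithson (1971), three theorems of Acemoglu and Jensen (2015), a corollary of Milgrom and Roberts (1994), the Kakutani--Fan--Glicksberg theorem, and continuity results from Esponda and Pouzo (2021) and Anderson, Duanmu, Ghosh and Khan (2022; hereafter, ADGK).

Our proof uses none of these results. Fix a model $\theta$, start at the top of the state-action space, play the greatest action that is optimal under $\theta$, and average over time. This produces a stationary distribution $\om(\theta)$ that dominates every stationary distribution generated by lower actions. Write $b(m)$ for the model that best fits a distribution $m$. The intermediate value theorem then shows that the greatest equilibrium model is
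\[
\max\{\theta:\ \theta\le b(\om(\theta))\}.
\]
A positive shock raises $\om(\theta)$, so it enlarges this set. After two routine lemmas on continuity and optimal policies, the whole argument takes about a page.

The printed theorem is not true as it stands, so we state at the outset what we prove. The assertion on best-fit models and part (a) are proved in full, with two hypotheses made explicit. Supermodularity is required of the \emph{expected} one-period payoff, and the shock must not lower the true transition function or the best-fit map. The first is automatic when the payoff is separable in the next state, and the second when the shock is to the payoff or the discount factor. Neither can be omitted. Part (b) is false even with both, and we prove instead that the induced change in \emph{beliefs} lowers the extremal stationary distributions. Nothing else is given up. In particular, optimal actions and stationary distributions need not be unique, densities may be unbounded, and the set of models need not be an interval.

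\medskip
\noindent\textbf{Related literature.} The equilibrium concept originates in Esponda and Pouzo (2016), and its existence with infinite state spaces is due to ADGK. The plan of freezing a scalar and solving for it last is that of Ghosh (2025), who follows Acemoglu and Jensen (2015). Che, Kim and Kojima (2019) and Kono and Voorneveld (2023) develop order-theoretic fixed point theory without lattices, and the latter give a short proof of Smithson's theorem from Zorn's lemma. Those results concern monotone correspondences, whereas the feedback through beliefs need not be monotone here.

The devices we use are classical. The form of the displayed formula and the crossing argument behind it come from Milgrom and Roberts (1994). Light (2025, Proposition 2) applies their result to mean field games in which each value of a scalar determines one invariant distribution; this is the closest short argument we know. Iteration from an extreme point appears in Hopenhayn and Prescott (1992) and, for correspondences, in Balbus, Olszewski, Reffett and Wo\'zny (2025). The step-by-step comparison of monotone chains is standard; see Light (2021). Time averaging is due to Krylov and Bogolyubov (1937), the description of stationary state-action distributions by linear equations goes back to Manne (1960), and the argument for monotone policies is that of Topkis (1998). Our contribution is to show that one lemma built from these devices (Lemma~\ref{lem:avg}) does all the order-theoretic work on distributions, and to correct the statement.

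\medskip
\noindent\textbf{Outline.} Section 2 describes the environment and Section 3 introduces two examples. Section 4 states the results, Section 5 solves the examples, and Section 6 concludes. Appendix A lists the textbook facts we use. Appendix B contains the proofs.

\section{General Framework}

Euclidean spaces carry the coordinatewise order, and ``increasing'' is meant weakly. For a compact set $Y\subset\R^d$, let $\M(Y)$ be the set of Borel probability measures on $Y$ with the weak topology. We write $m\preceq m'$ for the usual stochastic order: $\int f\,\dee m\le\int f\,\dee m'$ for every bounded increasing Borel function $f$.

The state space $\SSp$ and the action space $\X$ are nonempty compact subsets of Euclidean spaces. Put $Z=\SSp\times\X$, with elements $z=(s,x)$. The next state $s'$ is drawn from the true transition function $Q(\cdot|z)$. The agent has a continuous payoff $u(z,s')$ and a discount factor $\beta\in(0,1)$. She considers models $Q_\theta(\cdot|z)$, indexed by a nonempty compact set $\Theta\subset\R$. These data form a subjective Markov decision process (SMDP).

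\begin{definition}\label{def:reg}
An SMDP is \emph{regular} if the following hold.\footnote{Ghosh takes this definition from ADGK. Condition (iii) is implied by their uniform integrability condition on $D^{1+\eta}$. Continuity of $u$ is part of their definition and is assumed in Ghosh's Theorem 1.}
\begin{enumerate}[(i),itemsep=0pt]
\item $Q(\cdot|z)$ and $Q_\theta(\cdot|z)$ are weakly continuous in $(\theta,z)$. The density $D_\theta(s'|z)\in[0,\infty]$ of $Q(\cdot|z)$ with respect to $Q_\theta(\cdot|z)$ is jointly continuous on the set of $(\theta,s',z)$ with $Q(\cdot|z)\ll Q_\theta(\cdot|z)$.
\item There is a dense set $\hat\Theta\subset\Theta$ with $Q(\cdot|z)\ll Q_\theta(\cdot|z)$ for all $\theta\in\hat\Theta$ and $z\in Z$.
\item There are $\eta>0$ and $C<\infty$ with $\int D_\theta(s'|z)^{1+\eta}\,Q_\theta(\dee s'|z)\le C$ for all $\theta\in\hat\Theta$ and $z\in Z$.
\end{enumerate}
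\end{definition}

An agent who believes $\theta$ has the expected payoff $r_\theta(z)=\int u(z,s')\,Q_\theta(\dee s'|z)$ and solves
\begin{equation}\label{eq:bellman}
V_\theta(s)=\max_{x\in\X}H_\theta(s,x),\qquad
H_\theta(z)=r_\theta(z)+\beta\int V_\theta(s')\,Q_\theta(\dee s'|z).
\end{equation}
Let $G(s,\theta)$ be the set of maximizers. The fit of $\theta$ to a distribution $m\in\M(Z)$ is measured by
\[
K(m,\theta)=\int k(\theta,z)\,m(\dee z),
\]
where $k(\theta,z)=\int\ln D_\theta(s'|z)\,Q(\dee s'|z)$ is the Kullback--Leibler divergence, taken to be infinite if there is no density. Write $m_{\SSp}$ for the marginal of $m$ on $\SSp$, and put
\[
mQ=\int Q(\cdot|z)\,m(\dee z),\qquad Qh(z)=\int h(s')\,Q(\dee s'|z).
\]

\begin{definition}
A distribution $m\in\M(Z)$ is a \emph{Berk--Nash equilibrium} if $m_{\SSp}=mQ$ and there is a belief $\mu$, concentrated on the minimizers of $K(m,\cdot)$, such that $x$ is optimal at $s$ under the transition function $\int Q_\theta\,\mu(\dee\theta)$ for every $(s,x)$ in the support of $m$.
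\end{definition}

We shall assume that $K(m,\cdot)$ has a unique minimizer $b(m)$, the \emph{best-fit model}. The belief $\mu$ must then be the point mass at $b(m)$. Define the set of \emph{stationary distributions under $\theta$} by
\[
F(\theta)=\{m\in\M(Z):\ m_{\SSp}=mQ,\text{ and }x\in G(s,\theta)\text{ on the support of }m\}.
\]
Thus $m$ is an equilibrium if and only if $m\in F(b(m))$. In that case we call $b(m)$ an \emph{equilibrium model}.

\section{Motivating Examples}

Two examples explain the form that the theorem has to take. Both are solved in Section 5.

\begin{example}[Effort and luck]\label{ex:one}
Let $\SSp=\{0,1\}$, $\X=[0,1]$ and $\Theta=[\frac14,\frac34]$. For $\kappa\in[0,\frac12]$ and $p\in[\frac34,\frac54]$, set
\[
Q(1|s,x)=\tfrac12+\kappa(x-\tfrac12),\qquad Q_\theta(1|s,x)=\theta,\qquad u=(1-x)s'+px-\tfrac12x^2 .
\]
The agent attributes success to luck, and she works less when she believes herself lucky. A rise in the wage $p$ is a positive shock. Part (b) of the printed theorem predicts that the equilibrium falls, but it rises.
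\end{example}

\begin{example}[A payoff that depends on the next state]\label{ex:two}
Let $\SSp=\{0,1\}^2$ with elements $s=(y,w)$, and let $\X=[0,1]$, $\Theta=[\frac14,\frac34]$ and $\beta=\frac13$. Given $(s,x)$, the coordinates $y'$ and $w'$ are independent, and $y'=1$ with probability $x$, both in truth and in every model. The probability that $w'=1$ is $\theta$ under $Q_\theta$, and is $\frac14+\kappa\min\{x,\frac12\}$ under $Q$, where $\kappa\in[0,1]$. For $p\in[\frac12,1]$, set
\[
u=\max\{y,y'\}-\tfrac12x-\max\{x-p,0\}.
\]
This payoff is supermodular in $(s,x)$ for each $s'$ and increasing in $s$ and $s'$, which is what Ghosh's Assumption 1 asks. Its expectation is not supermodular, and the conclusions of the theorem fail.
\end{example}

\section{Main Results}

Like Ghosh, we assume throughout that the SMDP is regular and that $Q$ is \emph{monotone}: $Qh$ is increasing on $Z$ for every bounded increasing Borel function $h$. Our assumptions are numbered as his are.

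\begin{assumption}\label{a1}
$\SSp$ and $\X$ are lattices. For each $\theta$, the expected payoff $r_\theta(s,x)$ is supermodular in $(s,x)$ and increasing in $s$.
\end{assumption}

\begin{assumption}\label{a2}
For each $\theta$ and each bounded increasing Borel function $h$, the integral $\int h(s')\,Q_\theta(\dee s'|s,x)$ is (i) increasing and (ii) supermodular in $(s,x)$.
\end{assumption}

Ghosh states Assumption~\ref{a1} for $u$, and his proof applies it to $r_\theta$. Given Assumption~\ref{a2}, his version implies ours when $u$ is independent of $s'$ or additively separable in it, as in his examples. More generally, it does so whenever $u$ has increasing differences in $(z,s')$.\footnote{The function $(z,\tilde z)\mapsto\int u(z,s')\,Q_\theta(\dee s'|\tilde z)$ is then supermodular in each argument and has increasing differences between them. It is therefore supermodular on $Z\times Z$, and $r_\theta$ is its restriction to the diagonal. Monotonicity of $r_\theta$ in $s$ follows from that of $u$ in $(s,s')$ and Assumption~\ref{a2}(i).} Example~\ref{ex:two} shows that his version does not suffice in general.

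\begin{assumption}\label{a3}
For each $m\in\M(Z)$, the function $K(m,\cdot)$ has exactly one minimizer $b(m)$.
\end{assumption}

\begin{assumption}\label{a4}
If $\theta_1<\theta_2$ and $m_1\preceq m_2$, then $K(m_1,\theta_2)<K(m_1,\theta_1)$ implies $K(m_2,\theta_2)<K(m_2,\theta_1)$.
\end{assumption}

Assumption~\ref{a4} is one of the two implications in Ghosh's single crossing condition, so it is weaker than his.\footnote{His other implication has $\ge$ in place of $<$. Read literally, the two together force $b$ to be constant, because every distribution is comparable with the point mass at the top of $Z$. Assumption~\ref{a4} covers both the literal condition and the usual single crossing property of $-K$.} We use it only to conclude that $b$ is increasing.

Our first result contains Ghosh's existence theorem and adds the formula on which the comparative statics rest.

\begin{theorem}\label{thm:one}
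Under Assumptions \ref{a1}--\ref{a3}, each $F(\theta)$ has a least element $\um(\theta)$ and a greatest element $\om(\theta)$, and the set of Berk--Nash equilibria is nonempty and compact. If Assumption~\ref{a4} also holds, the least and greatest equilibrium models are
\begin{equation}\label{eq:formula}
\ut=\min\{\theta\in\Theta:\ \theta\ge b(\um(\theta))\},\qquad
\ot=\max\{\theta\in\Theta:\ \theta\le b(\om(\theta))\}.
\end{equation}
\end{theorem}

Now compare two SMDPs on the same $\SSp$, $\X$ and $\Theta$, marked by subscripts $1$ and $2$. (Remark~\ref{rem:theta} lets the set of models change as well.) For $B,B'\subset\X$, the strong set order $B\sqsubseteq B'$ means that $x\wedge x'\in B$ and $x\vee x'\in B'$ whenever $x\in B$ and $x'\in B'$.

\begin{definition}
The change from $1$ to $2$ is a \emph{positive shock} if $G_1(s,\theta)\sqsubseteq G_2(s,\theta)$ for all $s$ and $\theta$. \emph{Changes in beliefs are positive shocks} if $G_i(s,\theta)\sqsubseteq G_i(s,\theta')$ for all $s$, all $\theta<\theta'$ and $i=1,2$. They are \emph{negative shocks} if instead $G_i(s,\theta')\sqsubseteq G_i(s,\theta)$.
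\end{definition}

Ghosh imposes these comparisons at all beliefs; we need them only at point masses. Notice that the definition looks only at optimal actions. A change in the true transition function leaves these unchanged, so both the change and its reverse count as positive shocks. Any valid theorem must therefore restrict what else the shock does. Writing $Q^1$ and $Q^2$ for the true transition functions, we require
\begin{equation}\label{eq:side}
Q^1(\cdot|z)\preceq Q^2(\cdot|z)\quad\text{for all }z,\qquad b_1(m)\le b_2(m)\quad\text{for all }m.
\end{equation}
Both hold with equality for a shock to $u$ or $\beta$.

\begin{theorem}\label{thm:two}
Let Assumptions \ref{a1}--\ref{a4} hold before and after a positive shock that satisfies \eqref{eq:side}. Then the least and greatest equilibrium models increase: $\ut_1\le\ut_2$ and $\ot_1\le\ot_2$. Moreover:
\begin{enumerate}[itemsep=2pt]
\item[\textup{(a)}] If changes in beliefs are positive shocks, then SMDP $i$ has the least equilibrium $\um_i(\ut_i)$ and the greatest equilibrium $\om_i(\ot_i)$, and both increase:
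\[
\um_1(\ut_1)\preceq\um_2(\ut_2),\qquad \om_1(\ot_1)\preceq\om_2(\ot_2).
\]
\item[\textup{(b$'$)}] If changes in beliefs are negative shocks, then $\um_i(\theta)$ and $\om_i(\theta)$ are decreasing in $\theta$. In particular, at either value of the primitives, the induced change in beliefs lowers the extremal stationary distributions:
\[
\um_i(\ut_2)\preceq\um_i(\ut_1),\qquad \om_i(\ot_2)\preceq\om_i(\ot_1),\qquad i=1,2.
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Short proof sketch.} Averaging shows that $\om(\theta)$ exists and rises whenever the greatest optimal policy does. At the largest $\theta$ admitted in \eqref{eq:formula}, the convex set $F(\theta)$ contains one distribution whose best fit is at least $\theta$ and another whose best fit is at most $\theta$. Some mixture of the two is an equilibrium. This proves Theorem~\ref{thm:one}, and Theorem~\ref{thm:two} follows by inspecting \eqref{eq:formula}.

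\begin{remark}
Ghosh's argument for (b) treats the change in beliefs as a change in a primitive. This accounts for the effect in (b$'$) but omits the direct effect of the shock. The omission cannot be repaired. When $b$ is unchanged, a fall in the greatest equilibrium gives $\ot_2\le\ot_1$, because $b$ is increasing. So the printed (b) fails whenever the greatest equilibrium model rises strictly.
\end{remark}

\section{Analysis of Examples}

\noindent\textbf{Example \ref{ex:one} (continued).} The densities are bounded and continuous, and $Q$ is monotone. Assumption~\ref{a1} (in either version) and Assumption~\ref{a2} hold, because $x$ is a scalar and neither $u$ nor $Q_\theta$ depends on $s$. Put $q(m)=\frac12+\kappa(\int x\,\dee m-\frac12)$. Up to a term that does not involve $\theta$,
\begin{equation}\label{eq:bern}
K(m,\theta)=-q(m)\ln\theta-(1-q(m))\ln(1-\theta).
\end{equation}
Hence $b(m)=q(m)$. For $\theta_1<\theta_2$, the difference $K(m,\theta_2)-K(m,\theta_1)$ is decreasing in $q(m)$, which gives Assumption~\ref{a4}. When $\kappa=0$ this difference does not depend on $m$, so the single crossing condition holds under every sign convention.

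The agent believes that her action does not affect the next state, so $G(s,\theta)=\{p-\theta\}$. A rise in $p$ is thus a positive shock satisfying \eqref{eq:side}, and changes in beliefs are negative shocks. Solving $x=p-\theta$ and $\theta=\frac12+\kappa(x-\frac12)$ gives
\[
x^*=\frac12+\frac{p-1}{1+\kappa},\qquad \theta^*=\frac12+\frac{\kappa(p-1)}{1+\kappa}.
\]
In the unique equilibrium the action is $x^*$ and the state is $1$ with probability $\theta^*$. This distribution increases strictly with $p$, so the printed part (b) is false.

The example also shows that \eqref{eq:side} cannot be omitted. Take $\kappa=0$ and lower the true probability of success from $\frac12$ to $\frac13$. This leaves $G$ unchanged, so it is a positive shock, yet it lowers $\theta^*$ to $\frac13$.

\medskip
\noindent\textbf{Example \ref{ex:two} (continued).} Regularity, monotonicity of $Q$, and Assumptions \ref{a2}--\ref{a4} hold as before. Here \eqref{eq:bern} applies with $q(m)=\frac14+\kappa\int\min\{x,\frac12\}\,\dee m$. The expected payoff is
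\[
r_\theta=y+(1-y)x-\tfrac12x-\max\{x-p,0\}.
\]
The value function depends only on $y$. Since transitions do not depend on $s$, the gap $\Delta=V(1)-V(0)$ lies in $[0,1]$, and so $\beta\Delta<\frac12$. The slope of $H_\theta$ in $x$ is
\[
\tfrac12-y+\beta\Delta-\mathbf 1\{x>p\}.
\]
The unique optimal action is therefore $p$ when $y=0$ and $0$ when $y=1$, whatever $\theta$ is. A rise in $p$ is a positive shock satisfying \eqref{eq:side}, and changes in beliefs are positive shocks.

Stationarity gives $\Pr(y=1)=p\Pr(y=0)$, so the unique equilibrium has
\[
\Pr(x\ge\tfrac12)=\frac1{1+p},\qquad \theta^*=\frac14+\frac{\kappa}{2(1+p)} .
\]
The first quantity falls strictly with $p$, so part (a) fails. This is so even for $\kappa=0$, where all of Ghosh's assumptions hold literally. For $\kappa>0$ the equilibrium model falls as well.

\section{Concluding Remarks and Extensions}

The proof uses little of the structure of the model, which allows two extensions.

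\begin{remark}[Other sources of monotone policies]
Assumptions \ref{a1} and \ref{a2} serve only to ensure that $Z$ has a top and a bottom, and that least and greatest optimal actions exist and increase with the state. Both theorems hold whenever these facts are known on other grounds.
\end{remark}

\begin{remark}[Changes in the set of models]\label{rem:theta}
The map $b_i$ enters only as a continuous increasing function into $\Theta$. The proofs are therefore unchanged if $b_i$ minimizes $K$ over a compact subset $\Theta_i\subset\Theta$. Suppose that $K$ is fixed and $\Theta_2$ dominates $\Theta_1$ in the strong set order. Then $b_1\le b_2$: if $b_2(m)<b_1(m)$, both points lie in both sets, contradicting Assumption~\ref{a3}. Theorem~\ref{thm:two} thus covers these shocks too.
\end{remark}

The crossing argument does rely on $\theta$ being a scalar. We make no claim about vector parameters, or about Ghosh's results on the increasing convex order and on welfare.

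\appendix

\section{Mathematical Preliminaries}

Let $Y\subset\R^d$ be nonempty and compact, and let $T$ be a metric space. Facts (P1)--(P3) can be found in Aliprantis and Border (2006).

\begin{enumerate}[(P1),itemsep=3pt]
\item $\M(Y)$ is convex, compact and metrizable. If $\varphi$ is real-valued and continuous on $T\times Y$, then $\int\varphi(t,y)\,m(\dee y)$ is continuous in $(t,m)$.

\item (Maximum theorem.) For such $\varphi$, the value $\max_y\varphi(t,y)$ is continuous in $t$. If the maximizer is unique for every $t$, it is continuous in $t$.

\item (Contraction theorem.) A contraction of a complete metric space has a unique fixed point. It lies in every nonempty closed set that the contraction maps into itself.

\item The relation $\preceq$ is a partial order, and it is preserved by mixtures and weak limits (see Kamae, Krengel and O'Brien, 1977).

Antisymmetry holds because upper orthants determine a measure. For limits, it suffices to show that continuous test functions determine the order. Suppose $\int f\,\dee m\le\int f\,\dee m'$ for all continuous increasing $f$. Let $B\subset Y$ be a Borel upper set, let $E\subset B$ be nonempty and compact, and put $W=E+\R^d_+$. The continuous increasing functions $\max\{0,1-j\operatorname{dist}(\cdot,W)\}$ decrease to $\mathbf 1_W$ as $j\to\infty$. Hence $m(E)\le m'(W\cap Y)\le m'(B)$, and inner regularity gives $m(B)\le m'(B)$. Integrating over level sets gives $m\preceq m'$.

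\item If $Y$ is a lattice, every nonempty compact sublattice has a greatest and a least element. Indeed, if $y$ maximizes the sum of coordinates on the sublattice, then $y\vee y'=y$ for all $y'$ in it. The least element is found in the same way.
\end{enumerate}

\section{Proofs}

\subsection*{(i) Auxiliary Lemmas}

The first two lemmas are routine. We prove them so that the argument is complete.

\begin{lemma}\label{lem:b}
Under Assumption~\ref{a3}, $b$ is continuous. If Assumption~\ref{a4} also holds, $b$ is increasing.
\end{lemma}

\begin{proof}
By (P1) and (P2), $b$ is continuous if $k$ is finite and continuous. We deduce this from Definition~\ref{def:reg}, suppressing the argument $z$. Put $a=(1+\eta)/\eta$. For continuous $f\ge0$ and $\theta\in\hat\Theta$, H\"older's inequality gives
\[
\int f\,\dee Q\le C^{1/(1+\eta)}\Bigl(\int f^a\,\dee Q_\theta\Bigr)^{1/a}.
\]
By continuity this holds for every $\theta\in\Theta$. Letting $f$ decrease to the indicator of a closed set and using inner regularity, we get $Q\ll Q_\theta$ for all $(\theta,z)$. So $D$ is continuous everywhere.

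For $L\ge1$, the function $D_L=\min\{D,L\}$ is bounded and continuous. The bound $\int D_L^{1+\eta}\,\dee Q_\theta\le C$ therefore extends from $\hat\Theta$ to $\Theta$, and monotone convergence gives the same bound for $D$. Since $k=\int D\ln D\,\dee Q_\theta$,
\[
0\le k-\int D_L\ln D_L\,\dee Q_\theta\le C\sup_{t\ge L}t^{-\eta}\ln t .
\]
The right side tends to $0$ as $L\to\infty$. Thus $k$ is a uniform limit of continuous functions.

Finally, suppose that $m_1\preceq m_2$ but $\theta_1=b(m_2)<b(m_1)=\theta_2$. Uniqueness gives $K(m_1,\theta_2)<K(m_1,\theta_1)$. Assumption~\ref{a4} then contradicts the minimality of $\theta_1$ at $m_2$.
\end{proof}

\begin{lemma}\label{lem:g}
Under Assumptions \ref{a1} and \ref{a2}, $V_\theta(s)$ and $H_\theta(z)$ are jointly continuous. The set $G(s,\theta)$ has a least element $\ug(s,\theta)$ and a greatest element $\og(s,\theta)$, and both are Borel and increasing in $s$.
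\end{lemma}

\begin{proof}
By (P1) and (P2), the Bellman operator in \eqref{eq:bellman} maps $C(\Theta\times\SSp)$ into itself, and it is a $\beta$-contraction. By Assumptions \ref{a1} and \ref{a2}(i), it preserves the closed set of functions that are increasing in $s$. By (P3), $V$ is continuous and increasing in $s$. Hence $H$ is continuous, and Assumptions \ref{a1} and \ref{a2}(ii) make it supermodular in $(s,x)$.

Fix $\theta$. If $s_1\le s_2$, $x_1\in G(s_1,\theta)$ and $x_2\in G(s_2,\theta)$, then
\[
0\le H_\theta(s_1,x_1)-H_\theta(s_1,x_1\wedge x_2)\le H_\theta(s_2,x_1\vee x_2)-H_\theta(s_2,x_2)\le0 .
\]
So $G(s_1,\theta)\sqsubseteq G(s_2,\theta)$. Taking $s_1=s_2$ shows that $G(s,\theta)$ is a compact sublattice, so its extreme elements exist by (P5). Taking $s_1\le s_2$ shows that they are increasing. For each coordinate $j$ and $c\in\R$, the set $\{s:\og_j(s,\theta)\ge c\}$ is the projection of the compact set $\{(s,x):x\in G(s,\theta),\ x_j\ge c\}$. So $\og$ is Borel, and likewise $\ug$.
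\end{proof}

From here on, the only order properties we use are that $Z$ has a top and a bottom and that $Q$, $\ug$, $\og$ and (under Assumption~\ref{a4}) $b$ are increasing. These properties survive when the orders on $\SSp$, $\X$ and $\Theta$ are all reversed. We therefore give the proofs for greatest elements only.

\begin{lemma}\label{lem:avg}
Under Assumptions \ref{a1} and \ref{a2}, $F$ has convex values and a closed graph. For each $\theta$ there is an $\om(\theta)\in F(\theta)$ such that $m\preceq\om(\theta)$ for every $m\in\M(Z)$ satisfying
\begin{equation}\label{eq:below}
x\le\og(s,\theta)\quad m\text{-almost surely},\qquad m_{\SSp}\preceq mQ .
\end{equation}
In particular, $\om(\theta)$ is the greatest element of $F(\theta)$.
\end{lemma}

\begin{proof}
The loss $V_\theta(s)-H_\theta(s,x)$ is continuous and nonnegative, and it vanishes exactly when $x\in G(s,\theta)$. Hence $m\in F(\theta)$ if and only if
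\begin{equation}\label{eq:linear}
\int\bigl(V_\theta(s)-H_\theta(s,x)\bigr)\,\dee m=0\qquad\text{and}\qquad m_{\SSp}=mQ .
\end{equation}
These equations are linear in $m$ and continuous in $(\theta,m)$, which proves the first sentence.

Write $g=\og(\cdot,\theta)$. Let $m_0$ be the point mass at the top of $Z$, and let $m_{n+1}$ be the law of $(s,g(s))$ when $s$ has law $m_nQ$. The average $a_N=(m_1+\dots+m_N)/N$ satisfies the first equation in \eqref{eq:linear}, and
\[
(a_N)_{\SSp}-a_NQ=(m_0Q-m_NQ)/N\longrightarrow0 .
\]
Let $\om(\theta)$ be a limit point of $(a_N)$. It satisfies \eqref{eq:linear}, so it lies in $F(\theta)$.

Now let $m$ satisfy \eqref{eq:below}. Clearly $m\preceq m_0$. Suppose that $m\preceq m_n$, and let $f$ be bounded, increasing and Borel. Then $h(s)=f(s,g(s))$ is increasing, and so is $Qh$. Therefore
\[
\int f\,\dee m\ \le\ \int h\,\dee m_{\SSp}\ \le\ \int Qh\,\dee m\ \le\ \int Qh\,\dee m_n\ =\ \int f\,\dee m_{n+1},
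\]
where the first two inequalities are the two parts of \eqref{eq:below}. By induction, $m\preceq m_n$ for all $n$, and (P4) gives $m\preceq\om(\theta)$.
\end{proof}

\subsection*{(ii) Proofs of Theorems \ref{thm:one} and \ref{thm:two}}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Lemma~\ref{lem:avg} provides $\om(\theta)$. The equilibrium set $\{m:m\in F(b(m))\}$ is closed by Lemmas \ref{lem:b} and \ref{lem:avg}, and hence compact.

Since $b$ is continuous on the compact convex set $\M(Z)$, its range is a compact interval $I\subset\Theta$. Put
\[
A=\{\theta\in\Theta:\ \theta\le b(m)\text{ for some }m\in F(\theta)\}.
\]
This set is the projection of a compact subset of $\Theta\times\M(Z)$. It contains $\min I$ and every equilibrium model. So $t=\max A$ exists and lies in $I$. We show that $t$ is an equilibrium model, and hence the greatest one.

Choose $m^+\in F(t)$ with $b(m^+)\ge t$. There is also an $m^-\in F(t)$ with $b(m^-)\le t$. If $t=\max I$, take $m^-=m^+$. Otherwise, choose $t_n\in I$ strictly decreasing to $t$. Since $t_n\notin A$, we have $b(\om(t_n))<t_n$, and any limit point of $(\om(t_n))$ serves as $m^-$.

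The segment from $m^-$ to $m^+$ lies in $F(t)$. By the intermediate value theorem, it contains an $m$ with $b(m)=t$. This $m$ is an equilibrium with model $t$.

Under Assumption~\ref{a4}, $b$ is increasing, so $A=\{\theta\in\Theta:\theta\le b(\om(\theta))\}$. This is \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If two sets are ranked by $\sqsubseteq$, their greatest elements are ranked in the same way. Thus $\og_1\le\og_2$. Together with \eqref{eq:side}, this shows that $\om_1(\theta)$ satisfies \eqref{eq:below} in SMDP $2$. By Lemma~\ref{lem:avg},
\begin{equation}\label{eq:up}
\om_1(\theta)\preceq\om_2(\theta)\qquad\text{for all }\theta .
\end{equation}
Hence $\ot_1\le b_1(\om_1(\ot_1))\le b_2(\om_2(\ot_1))$, and \eqref{eq:formula} gives $\ot_1\le\ot_2$.

In the same way, within either SMDP, $\og(\cdot,\theta)\le\og(\cdot,\theta')$ implies $\om(\theta)\preceq\om(\theta')$. So $\om(\theta)$ is increasing in $\theta$ under the hypothesis of (a), and decreasing under the hypothesis of (b$'$). This proves (b$'$).

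For (a), fix either SMDP and put $\theta'=b(\om(\ot))$, so that $\theta'\ge\ot$. Monotonicity gives $b(\om(\theta'))\ge b(\om(\ot))=\theta'$, and then \eqref{eq:formula} gives $\theta'\le\ot$. Thus $\theta'=\ot$, and $\om(\ot)$ is an equilibrium. It is the greatest one, because every equilibrium $m$ satisfies $m\preceq\om(b(m))\preceq\om(\ot)$. Finally, by \eqref{eq:up},
\[
\om_1(\ot_1)\preceq\om_2(\ot_1)\preceq\om_2(\ot_2).\qedhere
\]
\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Acemoglu, D. and M. K. Jensen (2015): ``Robust Comparative Statics in Large Dynamic Economies,'' \emph{Journal of Political Economy}, 123, 587--640.
\item Aliprantis, C. D. and K. C. Border (2006): \emph{Infinite Dimensional Analysis}, 3rd ed., Springer.
\item Anderson, R. M., H. Duanmu, A. Ghosh and M. A. Khan (2022): ``On Existence of Berk-Nash Equilibria in Misspecified Markov Decision Processes with Infinite Spaces,'' arXiv:2206.08437.
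\item Balbus, \L., W. Olszewski, K. Reffett and \L. Wo\'zny (2025): ``A Tarski--Kantorovich Theorem for Correspondences,'' \emph{Journal of Mathematical Economics}.
\item Berk, R. H. (1966): ``Limiting Behavior of Posterior Distributions when the Model is Incorrect,'' \emph{Annals of Mathematical Statistics}, 37, 51--58.
\item Che, Y.-K., J. Kim and F. Kojima (2019): ``Monotone Comparative Statics without Lattices,'' arXiv:1911.06442, revised 2026.
\item Esponda, I. and D. Pouzo (2016): ``Berk--Nash Equilibrium: A Framework for Modeling Agents with Misspecified Models,'' \emph{Econometrica}, 84, 1093--1130.
\item Esponda, I. and D. Pouzo (2021): ``Equilibrium in Misspecified Markov Decision Processes,'' \emph{Theoretical Economics}, 16, 717--757.
\item Ghosh, A. (2025): ``Robust Comparative Statics with Misspecified Bayesian Learning,'' arXiv:2407.17037, version of March 14, 2025.
\item Hopenhayn, H. A. and E. C. Prescott (1992): ``Stochastic Monotonicity and Stationary Distributions for Dynamic Economies,'' \emph{Econometrica}, 60, 1387--1406.
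\item Kamae, T., U. Krengel and G. L. O'Brien (1977): ``Stochastic Inequalities on Partially Ordered Spaces,'' \emph{Annals of Probability}, 5, 899--912.
\item Kono, H. and M. Voorneveld (2023): ``On Smithson's Fixed Point Theorem for Order Preserving Multifunctions,'' arXiv:2303.15483, revised version.
\item Krylov, N. and N. Bogolyubov (1937): ``La th\'eorie g\'en\'erale de la mesure dans son application \`a l'\'etude des syst\`emes dynamiques de la m\'ecanique non lin\'eaire,'' \emph{Annals of Mathematics}, 38, 65--113.
\item Light, B. (2021): ``Stochastic Comparative Statics in Markov Decision Processes,'' \emph{Mathematics of Operations Research}, 46, 797--810.
\item Light, B. (2025): ``Computing and Learning Stationary Mean Field Equilibria with Low-Dimensional Interactions: Algorithms and Applications,'' arXiv:2502.12024, revised version.
\item Manne, A. S. (1960): ``Linear Programming and Sequential Decisions,'' \emph{Management Science}, 6, 259--267.
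\item Milgrom, P. and J. Roberts (1994): ``Comparing Equilibria,'' \emph{American Economic Review}, 84, 441--459.
\item Smithson, R. E. (1971): ``Fixed Points of Order Preserving Multifunctions,'' \emph{Proceedings of the American Mathematical Society}, 28, 304--310.
\item Topkis, D. M. (1998): \emph{Supermodularity and Complementarity}, Princeton University Press.
\end{list}

\end{document}
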